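# Blocks of bounded diameter for simple algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simply connected simple algebraic group in characteristic $\ell>0$. Zabeth recovered Donkin's description of the blocks of $G$ by proving that certain graphs, defined by morphisms between parity sheaves, are connected. His chains have length linear in the weights. We prove that these graphs have finite diameter, of order at most $\ell$, and that this order is exact for $\mathrm{SL}_2$. Outside types $A_1$, $B_2$ and $G_2$, any two weights in a block of $G$ are linked by a chain of tilting modules whose length is bounded in terms of the root system alone.

## 1. Introduction

This paper is about the number of steps needed to link two weights in the same block. The known bounds grow with the weights. We show that the weights play no role, and that in most types the characteristic plays none either. We first recall the earlier results, then state ours and outline the proof.

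### 1.1. Linking chains in a block

Let $G$ be a simply connected simple algebraic group over an algebraically closed field $\mathbf k$ of characteristic $\ell>0$. Let $\mathfrak R$ be its root system, $X$ its weight lattice and $W_0$ its Weyl group. The affine Weyl group $W=W_0\ltimes\mathbb Z\mathfrak R$ acts on $E=X\otimes\mathbb R$, with fundamental alcove $\mathbf a$. A facet is *special* if it is a point of $X$.

The blocks of $G$ were determined by Donkin [Do1]. Under restrictions on $\ell$ and $\mathfrak R$, De Visscher [DV] found another proof, which also bounds the length of a chain linking two weights of a block.

Zabeth [Z] removed these restrictions by working with parity sheaves. Let $\mathbf g\subset\overline{\mathbf a}$ be a facet. The indecomposable Iwahori–Whittaker parity sheaves $\mathcal E^{\mathbf g}_w$, on the corresponding partial affine flag variety of the dual group, are indexed by the set ${}_{\mathrm f}W^{\mathbf g}$ of elements $w$ that are minimal in $W_0w$ and maximal in $wW_{\mathbf g}$. Let $\Gamma_{\mathbf g}$ be the graph on this set in which $w$ and $w'$ are adjacent when
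$$\mathrm{Hom}^\bullet(\mathcal E^{\mathbf g}_w,\mathcal E^{\mathbf g}_{w'})\neq0 .$$
Throughout, the sheaves have coefficients of characteristic $\ell$.

The main theorem of [Z] says that $\Gamma_{\mathbf g}$ is connected if $\mathbf g$ is not special. Its proof bounds the distance from $w$ to $w'$ by a linear function of their lengths [Z, Corollary 5.33]. We know of no earlier bound that is independent of $w$ and $w'$.

### 1.2. The main result

**Theorem 1.1.** *There is a constant $C$, depending only on $\mathfrak R$, such that the following hold for every prime $\ell$ and every non-special facet $\mathbf g\subset\overline{\mathbf a}$.*

1. *We have $\operatorname{diam}\Gamma_{\mathbf g}\le C\ell$.*
2. *Assume that $\mathfrak R$ is not of type $A_1$, $B_2$ or $G_2$. In type $C_n$, assume also that $\mathbf g$ is not the vertex $\frac12\varpi_n$. Then $\operatorname{diam}\Gamma_{\mathbf g}\le C$.*
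3. *In type $A_1$ we have $\operatorname{diam}\Gamma_{\mathbf g}\ge(\ell-1)/2$.*

Positive characteristic is essential: with coefficients of characteristic $0$, the graph in type $A_1$ is a half-line.

The theorem gives the exact order of magnitude of the diameter, except in types $B_2$ and $G_2$ and at one vertex in type $C_n$. In those cases we prove (1), but do not know whether the diameter is bounded as $\ell$ grows. We have not tried to optimize $C$.

### 1.3. Summary of the proof

The distance in $\Gamma_{\mathbf g}$ agrees, up to a bounded error, with a pseudo-distance $D$ on $X$. We estimate $D$ in three steps.

* *Step 1: changing all digits at once.* Tilting modules that are projective over a high Frobenius kernel let us apply independent elements of $W_0$ to the $\ell$-adic digits of a weight. We deduce that all digits can be changed by bounded amounts in a bounded number of moves. This proves (1).
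* *Step 2: shortcuts for $\mathrm{SL}_3$.* We construct a family $(M_n)_{n\in\mathbb Z}$ of indecomposable tilting modules lying along the walls of the dominant cone. Using Tate cohomology of the Frobenius kernel, we show that $M_n$ has Weyl factors close to those of a Frobenius twist of $M_u$, for many $u$. Iterating, every weight is at bounded distance from the Weyl factors of some $M_n$.
* *Step 3: Levi subgroups.* We transport these shortcuts to $G$ through a Levi subgroup of type $A_2$.

**Remarks 1.2.**

1. From [Z] we use the connectedness argument as a local input. Step 1 is modelled on the signed-digit formula for tilting characters of $\mathrm{SL}_2$ [Do2, TW].
2. Step 2 uses minimal tilting complexes, as studied by Gruber [Gr]. It also uses the Andersen–Jantzen isomorphism, whose Tate version appears in [RSV]. It was guided by the relation between tilting modules and sheaves on nilpotent orbits [AH].
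3. The billiards conjecture of Lusztig and Williamson [LW], corrected by Jensen, predicts that tilting modules along the walls have widely spread Weyl factors; see [EH] for its current status. We neither use nor prove this conjecture.

### 1.4. Consequences

Two weights in a block of $G$ are linked by at most $C\ell$ indecomposable tilting modules. Outside types $A_1$, $B_2$ and $G_2$, they are linked by at most $C$ of them (Corollary 6.1). This replaces the weight-dependent bound of [Z, Proposition 7.3].

### 1.5. Structure of the paper

Section 2 collects known facts. Steps 1, 2 and 3 occupy Sections 3, 4 and 5. Section 6 translates the result into a statement about blocks.

## 2. Recollections on parity sheaves and tilting modules

### 2.1. Notations

Fix a maximal torus $\mathbf T$, and let $B\supset\mathbf T$ be the Borel subgroup with negative roots. Fix a $W_0$-invariant Euclidean norm on $E$. We write $\mathscr C^+$ for the open dominant cone. The sets of dominant, strictly dominant and $\ell$-restricted weights are $X_+$, $X_{++}$ and $X_1$. We put $W_\ell=W_0\ltimes\ell\mathbb Z\mathfrak R$.

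We index modules by shifted weights. For $x\in X_{++}$, the simple, induced and indecomposable tilting modules of highest weight $x-\rho$ are $L_x$, $\nabla_x$ and $T_x$. Linkage classes are then the orbits of $W_\ell$ for its usual affine action. We write $G_r$ for the Frobenius kernels, $\mathrm{St}_r$ for the Steinberg modules, and $\mathrm{St}=\mathrm{St}_1$.

For a tilting module $T$, put $\operatorname{supp}T=\{x:(T:\nabla_x)\ne0\}$. Brauer's formula gives the following.

**(2.1)** If $N$ and $T$ are tilting and the weights of $N$ have norm at most $R$, then every point of $\operatorname{supp}(N\otimes T)$ is within $R$ of $\operatorname{supp}T$.

The letter $C$, and the constants implied by $O(\cdot)$, depend only on $\mathfrak R$ and may change from line to line.

### 2.2. The graph $\Gamma_{\mathbf g}$

Let $\mathcal O$ be the $W$-orbit of a point of $\mathbf g$, and identify ${}_{\mathrm f}W^{\mathbf g}$ with $\mathcal O^+=\mathcal O\cap\mathscr C^+$. Write $d$ for the graph distance.

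For $a\in E$, let $A(a)$ be the alcove containing $a+\epsilon\rho$ for small $\epsilon>0$. For alcoves $A',A$, let $n_{A',A}$ be the value at $1$ of the antispherical $\ell$-Kazhdan–Lusztig polynomial; it is $0$ unless both alcoves are dominant. For $a,b\in\mathcal O^+$, put
$$n(b,a)=n_{A(b),A(a)},\qquad \operatorname{supp}(a)=\{b:n(b,a)\ne0\}.$$
We use three known facts.

**(P1)** Let $a\in\mathcal O^+$, and let $b$ be the point of $\mathcal O$ in the closure of an alcove $A'$. Then $n_{A',A(a)}$ equals $n(b,a)$ if $b\in\mathcal O^+$, and is zero otherwise [Z, Proposition 5.4]. We have $a\in\operatorname{supp}(a)$. Two vertices are adjacent exactly when their supports meet ([JMW, Proposition 2.6] and [Z, Lemma 4.4]).

**(P2)** If $\ell a\in X$, then $n(b,a)=(T_{\ell a}:\nabla_{\ell b})$ [RW, Theorem 8.9]. Moreover $(T_{\ell x}:\nabla_{\ell y})=(T_x:\nabla_y)$ [Z, Lemma 7.2].

**(P3)** Let $\mathbf g$ be non-special. Each $a\in\mathcal O^+$ is adjacent to a point $\hat a\in\rho+\overline{\mathscr C^+}$ with $|\hat a-a|\le C$ [Z, 5.10, 5.12, 5.16]. If two alcoves in $\rho+\mathscr C^+$ share a wall, the points of $\mathcal O$ in their closures are at distance at most $2$ [Z, 5.20, 5.30, 5.32].

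From now on $\mathbf g$ is non-special. Applying (P3) along a minimal gallery gives
$$d(a,b)\le C(1+|a-b|)\qquad(a,b\in\mathcal O^+).\tag{2.2}$$

### 2.3. Minimal tilting complexes

The functor $K^b\mathrm{Tilt}(G)\to D^b\mathrm{Rep}(G)$ is an equivalence. Every object $Y$ is therefore represented by a unique minimal complex $\mathsf T^\bullet(Y)$ of tilting modules [Gr]. We call the $\mathsf T^i(Y)$ the *terms* of $Y$.

Let $T$ be an indecomposable tilting module. Apply $\mathrm{Hom}(T,-)/\mathrm{rad}$ to any tilting complex representing $Y$. The $i$-th cohomology of the result has dimension equal to the multiplicity of $T$ in $\mathsf T^i(Y)$. Hence a distinguished triangle gives a long exact sequence of multiplicity spaces. In particular, multiplicities are subadditive in triangles.

## 3. Changing all digits at once

### 3.1. A pseudo-distance on the weight lattice

For $x\in X_{++}$, let $a_x$ be the point of $\mathcal O$ in the closed alcove $x-\overline{\mathbf a}$. It lies in $\mathcal O^+$. Indeed, if $\langle a_x,\alpha^\vee\rangle\le 0$ for a simple root $\alpha$, then $\langle x-a_x,\alpha^\vee\rangle=1$. This forces $x-a_x=\varpi_\alpha$, so $\mathbf g$ would be special.

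Put $d(x,y)=d(a_x,a_y)$. By (2.2), every vertex of $\Gamma_{\mathbf g}$ is at bounded distance from some $a_x$.

**Lemma 3.1.** *If $y\in\operatorname{supp}T_x$, then $d(x,y)\le C$.*

*Proof.* Let $m$ be a point of the open segment from $a_x$ to $x$. The closure of $A(m)$ contains the whole segment. Since $x-a_x$ is dominant, $A(m)$ is on the positive side of every hyperplane through $a_x$. So $A(m)=A(a_x)$; call this alcove $A$. It has $x$ as a vertex.

Push the parity sheaf of $A$ forward to the partial flag variety of the special vertex conjugate to $x$. By [Z, Lemma 4.4] the result is a parity complex. Its rank along the stratum of $y$ is $\sum n_{A',A}$, summed over the alcoves $A'$ with vertex $y$. The stratum of $x$ is open in its support, so it has a shift of the indecomposable parity sheaf of $x$ as a summand. By (P2),
$$\sum n_{A',A}\ge (T_{\ell x}:\nabla_{\ell y})=(T_x:\nabla_y)>0 .$$
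By (P1), $\operatorname{supp}(a_x)$ contains a point within $O(1)$ of $y$. Now apply (2.2). ∎

Part (1) of the next lemma is well known; compare [Pi].

**Lemma 3.2.** *The following hold for all sufficiently large $r$.*

1. *If $x\in X_{++}$, then $x\in\operatorname{supp}T_{2\ell^r\rho+w_0x}$, where $w_0$ is the longest element of $W_0$.*
2. *Let $x=\sum_{i<s}\ell^ix_i+\ell^sz$ and $y=\sum_{i<s}\ell^i\sigma_ix_i+\ell^sz$, with $x_i\in X_1$, $z\in X$ and $\sigma_i\in W_0$. Then $2\ell^r\rho+y\in\operatorname{supp}T_{2\ell^r\rho+x}$.*

*Proof.* For $t\in\ell^r\rho+X_+$, the module $T_t$ is projective over $G_r\mathbf T$ [J, E.8]. It therefore has as a summand the indecomposable projective $G_r\mathbf T$-module $Q$ of highest weight $t-\rho$.

(1) Take $t=2\ell^r\rho+w_0x$. Then $Q$ is the injective hull of $L_x$ [J, II.11.6], so the $G$-module $\mathrm{Hom}_{G_r}(L_x,T_t)$ is non-zero. A weight $\ell^r\nu$ of this module gives a summand $Q\otimes\ell^r\nu$ of $T_t$, whence $\ell^r\nu\le0$. The set of weights is $W_0$-stable, so all weights are zero and $G$ acts trivially. Thus $L_x$ embeds in $T_t$, and $x\in\operatorname{supp}T_t$.

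(2) Take $t=2\ell^r\rho+x$ and $t'=2\ell^r\rho+y$. Write $\operatorname{ch}T_t=\operatorname{ch}\mathrm{St}_r\cdot\sum q_\eta e^\eta$. The $q_\eta$ are multiplicities of baby Verma modules. They are $W_0$-invariant and vanish unless $\eta\le t-\ell^r\rho$.

Write $t-\ell^r\rho=\sum_{i<r}\ell^ix_i+\ell^rz'$ with $x_i\in X_1$; the first $s$ digits are the given ones. By [J, II.11.4–11.7, 11.15], the quotient $\operatorname{ch}Q/\operatorname{ch}\mathrm{St}_r$ is $e^{\ell^rz'}$ times a product over $i<r$. Its $i$-th factor is the $i$-th Frobenius twist of a non-negative $W_0$-invariant character containing $e^{x_i}$. Hence $q_{t'-\ell^r\rho}>0$.

By Brauer's formula,
$$(T_t:\nabla_{t'})=\sum_{w\in W_0}\operatorname{sgn}(w)\,q_{t'-\ell^rw\rho}.$$
A term with $w\ne1$ vanishes unless $x-y\ge\ell^r(\rho-w\rho)$, which fails for large $r$. ∎

For $x,y\in X$, define
$$D(x,y)=\limsup_{r\to\infty}\,d(2\ell^r\rho+x,\;2\ell^r\rho+y).$$
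This is a pseudo-distance on $X$ with the following properties.

* **(D1)** $D(x,y)\le C(1+|x-y|)$.
* **(D2)** $D(x,y)\le C$ for $x,y$ as in Lemma 3.2(2). In particular $D(x,wx)\le C$ for all $x\in X$ and $w\in W_0$.
* **(D3)** $|D(x,y)-d(x,y)|\le C$ for $x,y\in X_{++}$.

Here (D1) follows from (2.2), and (D2) from Lemmas 3.1 and 3.2(2). Lemmas 3.1 and 3.2(1) give $|d(x,y)-D(w_0x,w_0y)|\le C$, and (D3) then follows from (D2). It remains to bound $D$.

### 3.2. Bounded changes of digits

**Proposition 3.3.** *Let $\gamma_i\in\mathbb Z\mathfrak R$ be almost all zero, with $|\gamma_i|\le K$. Then*
$$D\Big(x,\;x+\sum_{i\ge0}\ell^i\gamma_i\Big)\le C(1+K)\qquad\text{for all }x\in X .$$

*Proof.* Treating the simple roots one at a time, we may assume that $\gamma_i=c_i\alpha$ for one simple root $\alpha$, with $|c_i|\le K$. By (D1), we may assume that $c_0=0$ and that $a=\langle x,\alpha^\vee\rangle$ is prime to $\ell$. Identify $x+\mathbb Z\alpha$ with $a+2\mathbb Z$ by pairing with $\alpha^\vee$. We must join $a$ to $a'=a+2\sum c_i\ell^i$. Fix $r$ with $\ell^r>|a|,|a'|$.

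Let $v=(v_0,\dots,v_{r-1})\in\{1,\dots,\ell-1\}^r$, and put $v_r=0$. Set $u_i=v_i$ if $v_{i+1}$ is even, and $u_i=\ell-v_i$ if $v_{i+1}$ is odd. Define
$$\Lambda(v)=\Big\{\sum_{i<r}\pm u_i\ell^i\Big\}.$$
All elements of $\Lambda(v)$ have the same parity. If they lie in $a+2\mathbb Z$, then $\Lambda(v)$ has $D$-diameter at most $C$. To see this, apply (D2) with $\sigma_i\in\{1,s_\alpha\}$ to the weight corresponding to $\sum u_i\ell^i$.

Suppose that $v'$ differs from $v$ by $\pm1$ on a set $S$ of positive indices, all of the same parity, and agrees with $v$ elsewhere. For $i\in S$ we have $u'_i=u_i+\epsilon_i$ with $\epsilon_i=\pm1$, and $u'_{i-1}=\ell-u_{i-1}$. The other $u_j$ do not change. Since
$$u'_i\ell-\epsilon_iu'_{i-1}=u_i\ell+\epsilon_iu_{i-1},$$
the sets $\Lambda(v)$ and $\Lambda(v')$ meet.

Now put $a_0=a$ and $a_r=0$. For $0<i<r$, choose $a_i$ prime to $\ell$ among the two integers adjacent to $a_{i-1}/\ell$. By induction $|a_i|<\ell^{r-i}$ and $|a-\ell^ia_i|<\ell^i$. The numbers $b_i=a_i-\ell a_{i+1}$ satisfy $0<|b_i|<\ell$ and $a=\sum b_i\ell^i$.

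Put $v_i=\operatorname{dist}(a_i,2\ell\mathbb Z)$. Then $v_{i+1}\equiv a_{i+1}\pmod 2$, so $u_i=|b_i|$ and $a\in\Lambda(v)$. Moreover
$$\big|v_i-\ell^{-i}\operatorname{dist}(a,2\ell^{i+1}\mathbb Z)\big|<1 .$$
Construct $v'$ from $a'$ in the same way. Modulo $2\ell^{i+1}$, the difference $a'-a$ is congruent to an integer of absolute value at most $4K\ell^i$. Hence $|v_i-v_i'|\le4K+2$, and also $v_0=v'_0$.

We can thus pass from $v$ to $v'$ in at most $8K+4$ moves of the above kind. The corresponding sets $\Lambda$ meet successively, which proves the claim. ∎

*Proof of Theorem 1.1(1).* Let $x,y\in X$. By (D1) we may assume that $y-x\in\mathbb Z\mathfrak R$. Expand its coordinates on the simple roots in base $\ell$. Proposition 3.3 applies with $K=O(\ell)$. ∎

## 4. Tilting modules along the walls for $\mathrm{SL}_3$

In this section $G=\mathrm{SL}_3$ and $\ell\ge\ell_0$, where $\ell_0\ge5$ is a sufficiently large absolute constant.

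### 4.1. Notations

We write $(a,b)=a\varpi_1+b\varpi_2$, so that $\rho=\alpha_1+\alpha_2=(1,1)$. Let $V$ be the natural module. The weights of $V^*$, in decreasing order, form the set $\Omega=\{(0,1),(1,-1),(-1,0)\}$.

For $x\in X$, put
$$H(x)=R\,\mathrm{ind}_B^G(x-\rho).$$
This is $\nabla_x$ if $x\in X_{++}$, and zero if a coordinate of $x$ vanishes. It lies in the linkage class of $x$ [J, II.6.13]. For a $G$-module $N$, the object $N\otimes H(x)$ is an iterated extension of the $H(x+\eta)$, where $\eta$ runs over the weights of $N$.

**Lemma 4.1.** *If the weights of a finite-dimensional $B$-module $N$ have norm at most $R$, then the terms of $R\,\mathrm{ind}_B^GN$ lie in degrees $i$ with $|i|\le C(R/\ell+1)$.*

*Proof.* The cohomology lies in degrees $0,\dots,3$. Its composition factors $L_x$ have height $x_1+x_2=O(R+1)$ [J, II.6.13].

The module $L_x$ is a subquotient of $T_x$, whose other composition factors are linked to $x$ and have smaller height. By induction, the terms of $L_x$ lie in degrees of absolute value at most the number of smaller positive heights in the linkage class. These heights lie in at most six residue classes modulo $\ell$. ∎

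Let $\mathcal I$ be the class of $G_1$-projective tilting modules. It is a tensor ideal, and $T_x\in\mathcal I$ if and only if $x\in\ell\rho+X_+$ [J, E.8]. Its objects are the summands of the modules $\mathrm{St}\otimes T$ with $T$ tilting.

We record the terms of $Y$ outside $\mathcal I$ in the formal sum
$$[Y]=\sum_{T\notin\mathcal I}\ \sum_i(\text{multiplicity of }T\text{ in }\mathsf T^i(Y))\;v^i\,T .$$
Thus $[Y[1]]=v^{-1}[Y]$. Inequalities between such sums are meant coefficientwise. For $w\in\ell X$, all tilting modules in the linkage class of $w$ lie in $\mathcal I$, so
$$[V^*\otimes H(w)]=0.\tag{4.1}$$

### 4.2. The modules $M_u$

Let $\mathrm{Rep}_\pm$ be the sum of the linkage classes of the weights in $\ell X\pm\Omega$. Each is a sum of three classes, one for each wall of $\ell\mathbf a$. Write $\mathrm{pr}_\pm$ for the projections onto them, and $\mathrm{pr}_0$ for the projection onto the classes in $\ell X$.

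For $w\in\ell X$ and $\epsilon\in\Omega$, the weights $w+\epsilon$ and $w+(\ell-1)\epsilon$ lie in the same facet. Translation functors therefore give an equivalence $\Theta:\mathrm{Rep}_+\to\mathrm{Rep}_-$ with $\Theta H(w+\epsilon)=H(w+(\ell-1)\epsilon)$ [J, II.7.9, 7.11]. Define endofunctors of $\mathrm{Rep}_+$ by
$$F=\mathrm{pr}_+\big(V\otimes\Theta(-)\big),\qquad F'=\Theta^{-1}\mathrm{pr}_-(V^*\otimes-).$$
Each is a summand of the functor of tensoring with a tilting module whose weights have norm $O(\ell)$. In particular both preserve tilting modules and $\mathcal I$.

**Lemma 4.2.** *Let $T\notin\mathcal I$ be an indecomposable tilting module in $\mathrm{Rep}_+$. Then $FT$ has exactly one indecomposable summand $\sigma T$ outside $\mathcal I$. The map $\sigma$ is bijective, its inverse is given by $F'$, and $[FY]=\sigma[Y]$ for all $Y\in D^b(\mathrm{Rep}_+)$.*

*Proof.* Write $\Omega=\{\epsilon,\epsilon',\epsilon''\}$ and $\chi_x=\operatorname{ch}H(x)$. The functor $f=\mathrm{pr}_+(V\otimes-)$ sends $\chi_{w-\epsilon}$ to $\chi_{w+\epsilon'}+\chi_{w+\epsilon''}$. The functor $f'=\mathrm{pr}_-(V^*\otimes-)$ satisfies the same formula with opposite signs. So $f'f$ sends $\chi_{w-\epsilon}$ to $\chi_{w-\epsilon}+\operatorname{ch}V\cdot\chi_w$.

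Tilting modules are determined by their characters. Hence
$$f'fN\cong N\oplus\big(V\otimes\mathrm{pr}_0(V^*\otimes N)\big)$$
for $N$ tilting in $\mathrm{Rep}_-$, and the second summand is in $\mathcal I$. The case of $ff'$ is symmetric. Thus $F'FT$ and $FF'T$ are both sums of $T$ and an object of $\mathcal I$. This gives the assertions about $\sigma$.

Now consider a component of the differential of $\mathsf T^\bullet(Y)$ between two isomorphic indecomposable summands $T\notin\mathcal I$. It is nilpotent, and so is its image under $F$. This image therefore acts by zero on the one-dimensional multiplicity space of $\sigma T$ in $FT$. Hence no summand outside $\mathcal I$ cancels in $F\mathsf T^\bullet(Y)$. ∎

The module $M_0=\nabla_{(\ell,1)}=S^{\ell-1}V$ is tilting and is not in $\mathcal I$. For $u\in\mathbb Z$, put
$$M_u=\sigma^uM_0,\qquad S_u=\ell^{-1}\operatorname{supp}M_u\subset E .$$
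By (2.1), every point of $S_{u\pm1}$ is within $O(1)$ of $S_u$. Three consecutive $M_u$ lie in the three linkage classes of $\mathrm{Rep}_+$. Finally, put
$$\mathcal A_{k,j}=H(k\ell,j\ell+1),\qquad \mathcal B_{k,j}=H(k\ell-1,j\ell),\qquad\mathcal C_{k,j}=H(k\ell+1,j\ell-1).$$

**Proposition 4.3.** *We have $M_{1-2j}=T_{(1,j\ell-1)}$ for $j\ge1$. For $k\ge1$ and $j\in\mathbb Z$,*
$$[\mathcal A_{k,j}]=\sum_{i=0}^{k-1}v^{-i-j}\,M_{2k+j-2-3i}.$$

*Proof.* We use the two Koszul exact sequences of $B$-modules
$$0\to-2\varpi_2\to V\otimes(-\varpi_2)\to V^*\to\varpi_2\to0,$$
$$0\to-\varpi_1\to V^*\to V\otimes\varpi_1\to2\varpi_1\to0 .$$
Let $w=\ell(k,j)$. Tensor these sequences with $w-\rho$, induce to $G$, and apply $\mathrm{pr}_+$. The terms $H(w-2\varpi_2)$ and $H(w+2\varpi_1)$ disappear. We obtain distinguished triangles
$$F\mathcal A_{k,j-1}\to V^*\otimes H(w)\to\mathcal A_{k,j},\qquad \mathcal B_{k,j}\to V^*\otimes H(w)\to F\mathcal B_{k+1,j}.$$
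By (4.1) and Lemma 4.2,
$$[\mathcal A_{k,j}]=v^{-1}\sigma[\mathcal A_{k,j-1}],\qquad[\mathcal B_{k+1,j}]=v^{-1}\sigma^{-1}[\mathcal B_{k,j}].\tag{4.2}$$

The kernel of $V^*\to\varpi_2$ gives a triangle $\mathcal B_{k,j}\to F\mathcal A_{k,j-1}\to\mathcal C_{k,j}$. Hence
$$[\mathcal C_{k,j}]\le v[\mathcal A_{k,j}]+v^{-1}[\mathcal B_{k,j}],\tag{4.3}$$
with equality if no module occurs in both sums on the right.

The weights of $V$ show that $F\mathcal C_{k,j}$ is an extension of $\mathcal A_{k+1,j-1}$ by $\mathcal B_{k+1,j-1}$. Thus
$$\sigma[\mathcal C_{k,j}]\le[\mathcal A_{k+1,j-1}]+[\mathcal B_{k+1,j-1}].\tag{4.4}$$
For $j=1$ this is an equality, since $\mathcal B_{k+1,0}=0$.

From (4.2) we get $[\mathcal A_{1,j}]=v^{-j}M_j$. From (4.4) we then get $[\mathcal C_{0,1}]=M_{-1}$. Since $\mathcal A_{0,j}=0$, (4.2) and (4.3) give
$$[\mathcal B_{k,j}]=v^{1-k}\sigma^{-k}[\mathcal C_{0,j}].$$
So (4.4) with $k=0$ reads
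$$\sigma[\mathcal C_{0,j}]\le v^{1-j}M_{j-1}+\sigma^{-1}[\mathcal C_{0,j-1}].$$
By induction on $j\ge1$, the coefficient of $v^0$ in $[\mathcal C_{0,j}]$ is at most $M_{1-2j}$. But $\mathcal C_{0,j}=\nabla_{(1,j\ell-1)}$ has the summand $T_{(1,j\ell-1)}\notin\mathcal I$ in degree $0$. This proves the first claim. It also shows that the $\sigma$-orbit of $M_0$ is infinite, so the $M_u$ are pairwise distinct.

By (4.2) it suffices to prove the formula for $j=0$, which we do by induction on $k$. We have
$$v[\mathcal A_{k,1}]=\sigma[\mathcal A_{k,0}],\qquad v^{-1}[\mathcal B_{k,1}]=v^{-k}M_{-1-k}.$$
The first sum involves only modules $M_u$ with $u\ge2-k$. So (4.3) is an equality for $j=1$, and (4.4) gives
$$[\mathcal A_{k+1,0}]=\sigma^2[\mathcal A_{k,0}]+v^{-k}M_{-k},$$
as required. ∎

In particular, for $n<0$,
$$\operatorname{dist}\big(\tfrac{|n|}2\varpi_2,\,S_n\big)=O(1).\tag{4.5}$$

### 4.3. Tate cohomology of the Frobenius kernel

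Let $P=\mathbf L\ltimes U\supset B$ be the parabolic subgroup whose Levi factor has the root $\alpha_1$, and let $\mathfrak u=\operatorname{Lie}U$. Put $Z=\mathrm{ind}_B^P((\ell-1)\varpi_1)$. This module is simple and projective over $\mathbf L_1$, of dimension $\ell$. We have
$$\mathcal A_{1,n}=R\,\mathrm{ind}_P^G(Z\otimes n\ell\varpi_2),\qquad S^m\mathfrak u^*=\mathrm{ind}_B^P(m\rho).$$
The superscript $[-1]$ denotes Frobenius untwisting.

**Lemma 4.4.**

1. *The $P$-module $H^i(P_1,M_0^*\otimes Z)^{[-1]}$ is $S^m\mathfrak u^*$ for $i=2m$, and zero for odd $i$.*
2. *For $m'>m\ge0$ we have $\mathrm{Ext}_P^{2(m'-m)+1}(S^{m'}\mathfrak u^*,S^m\mathfrak u^*)=0$.*

*Proof.* (1) The functor $(-\otimes Z)^{\mathbf L_1}$ is exact, and it sends $H^i(U_1,M_0^*)$ to $H^i(P_1,M_0^*\otimes Z)$. We apply it to the spectral sequence [J, I.9.20]
$$S^m(\mathfrak u^*)^{[1]}\otimes H^i(\mathfrak u,M_0^*)\Rightarrow H^{2m+i}(U_1,M_0^*).$$
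Since $H^\bullet(\mathfrak u,M_0^*)$ is computed by $\Lambda^\bullet\mathfrak u^*\otimes M_0^*$, it suffices to compute $\mathrm{Hom}_{\mathbf L_1}(\Lambda^i\mathfrak u\otimes M_0,Z)$.

Over $\mathbf L$ we have $V=V_2\oplus(-\varpi_2)$ with $\dim V_2=2$. So $M_0$ is the sum of the modules $N_t=S^{\ell-1-t}V_2\otimes(-t\varpi_2)$ for $0\le t<\ell$, and $N_0=Z$.

The cocharacter $\alpha_1^\vee+2\alpha_2^\vee$ is central in $\mathbf L$. It acts on $\Lambda^i\mathfrak u\otimes N_t$ with weight $\ell-1-3(i+t)$. A non-zero $\mathbf L_1$-map to $Z$ therefore requires $i+t\in\{0,\ell\}$. If $i+t=\ell$, then $\Lambda^i\mathfrak u\otimes N_t$ has dimension $2<\ell$, so there is no such map. Only $i=t=0$ contributes, and it gives the trivial module.

This proves (1) over $\mathbf L$. The group $U$ acts trivially on each cohomology group, because the central cocharacter has only one weight there.

(2) This group equals $\mathrm{Ext}_B^{2(m'-m)+1}(S^{m'}\mathfrak u^*,m\rho)$. The weights of $S^{m'}\mathfrak u^*$ have height at most $2m'$. Now $H^i(B,\mu)=0$ whenever $i$ exceeds the height of $-\mu$ [J, II.4.10], and the claim follows. ∎

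The next result is the source of the shortcuts.

**Proposition 4.5.** *Let $\xi=(\xi_1,\xi_2)\in X$ with $\xi_1\ge2$, and assume that $n=\xi_2-\xi_1$ is sufficiently negative. Then every point of*
$$\operatorname{supp}\,\mathsf T^{\,2-\xi_1-\xi_2}\big(H(\xi)\big)$$
*is within $O(1)$ of $S_n$.*

*Proof.* Since $\mathrm{St}$ is self-dual, we have an exact sequence
$$0\to\mathbf k\to\mathrm{St}^{\otimes2}\to\Sigma\to0 .$$
It splits after tensoring with $\mathrm{St}$. Hence each $\mathrm{St}\otimes\Sigma^{\otimes i}$ is tilting.

For $i\ge0$, put $J^i=\mathrm{St}^{\otimes2}\otimes\Sigma^{\otimes i}$ and $J^{-i-1}=(J^i)^*$. Splicing the above sequence and its dual gives an exact complex $J^\bullet$ with these properties:

* its non-negative part is a resolution of $\mathbf k$;
* each $J^i$ is the tensor product of $\mathrm{St}$ with a tilting module, and has weights of norm $O(\ell(|i|+1))$;
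* $J^\bullet\otimes I$ is split exact for $I\in\mathcal I$.

Let $J_N$ be the part of $J^\bullet$ in degrees $-N,\dots,N$. Define a triangulated endofunctor of $D^b\mathrm{Rep}(G)$ by
$$K(Y)=R\Gamma(G_1,\,J_N\otimes M_0^*\otimes Y)^{[-1]} .$$
It is computed by taking fixed points termwise. We will compute the term of degree $-n$ of $K(\mathcal A_{1,n})$ in two ways, with $N$ much larger than $|n|$ and $\xi_1$.

*First computation.* The exact functor $\mathrm{Hom}_{G_1}(\mathrm{St},-)^{[-1]}$ sends $\nabla_{\ell y}$ to $\nabla_y$, and kills $\nabla_x$ for $x\notin\ell X$ [J, II.10.5]. The same holds for Weyl modules. So for $T$ tilting, $K(T)$ is a complex of tilting modules. By (2.1), its degree $0$ component is supported within $O(1)$ of $\ell^{-1}\operatorname{supp}T$.

For $I\in\mathcal I$, the object $K(I)$ has terms only in degrees $\pm N$. Since $[\mathcal A_{1,n}]=v^{-n}M_n$, the object $\mathcal A_{1,n}$ is an iterated extension of $M_n[n]$ and finitely many shifts of objects of $\mathcal I$. Thus, for large $N$,
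$$\mathsf T^{-n}\big(K(\mathcal A_{1,n})\big)\cong\mathsf T^0\big(K(M_n)\big).$$
This module is supported within $O(1)$ of $S_n$.

*Second computation.* Derived induction commutes with Frobenius kernel cohomology [J, I.6.12, II.12.2]. Hence
$$K(\mathcal A_{1,n})\cong R\,\mathrm{ind}_P^G(Y\otimes n\varpi_2),\qquad Y=\big((J_N\otimes M_0^*\otimes Z)^{P_1}\big)^{[-1]} .$$
The weights of $Y^i$ have norm $O(|i|+1)$. By Lemma 4.1, the cohomology module $H^i(Y)$ contributes terms only in degrees within $C\big((|n|+|i|)/\ell+1\big)$ of $i$.

Take $\ell_0\ge4C$ for this constant $C$. For $i\le0$, the degrees just described are at most $|n|/4+C$, which is less than $|n|-1$ when $|n|$ is large. For $i=N$ they exceed $|n|+1$ when $N$ is large. So the term of degree $-n=|n|$ does not change if we replace $Y$ by its cohomological truncation $\tau_{[1,N-1]}Y$.

Lemma 4.4(1) gives the cohomology of this truncation. Lemma 4.4(2) shows that its successive truncation triangles split. Hence
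$$\tau_{[1,N-1]}Y\cong\bigoplus_{0<2m<N}S^m\mathfrak u^*[-2m].$$
For $m=\xi_1-1$ we have $R\,\mathrm{ind}_P^G(S^m\mathfrak u^*\otimes n\varpi_2)=H(\xi)$ and $-n-2m=2-\xi_1-\xi_2$. So the module in the statement is a summand of $\mathsf T^{-n}(K(\mathcal A_{1,n}))$. ∎

### 4.4. Linking weights to the walls

Put $\phi(a,b)=b-a$. A weight is *regular* if it lies on no reflecting hyperplane of $W_\ell$.

**Proposition 4.6.** *There is an absolute constant $C_1$ with the following property. Let $\zeta\in X$ be regular, let $u\in\mathbb Z$, and let $z\in S_u$. Then there is a residue class $\mathcal P$ modulo $6\ell(\ell-1)$ such that:*

1. *the elements of $\mathcal P$ are even and congruent to $\phi(\zeta)$ modulo $3\ell$;*
2. *for every sufficiently negative $n\in\mathcal P$, there is $y\in W_\ell\zeta$ with $|y-\ell z|\le C_1\ell$ and $\operatorname{dist}(y,S_n)\le C_1$.*

*Proof.* For $p,q\in\mathbb Z$, let $\xi=\zeta+\ell(p\alpha_1+q\alpha_2)$. Exactly one wall of the $W_\ell$-alcove of $\xi$ is a segment from $\ell(k,j)$ to $\ell(k,j+1)$. Here $(k,j)=(k_0,j_0)+p\alpha_1+q\alpha_2$, where $(k_0,j_0)$ corresponds to $\zeta$. Put
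$$\delta=\xi_1+\xi_2,\qquad i=\delta-2-j,\qquad u'=2k+j-2-3i,\qquad n=\phi(\xi).$$
Substituting, we find that for some $u_0$ independent of $p$ and $q$,
$$u'=u_0-3\ell p-3(\ell-2)q,\qquad n=\phi(\zeta)+3\ell(q-p).$$
Moreover $u'\equiv\delta\equiv n\pmod2$.

The integers $\ell$ and $\ell-2$ are coprime. So we can choose $p,q$ such that $u'$ is even and $|u'-u|\le3$. Now replace $(p,q)$ by $(p+(\ell-2)s,\;q-\ell s)$. This leaves $u'$ unchanged. It changes $k$, $i$ and $n$ by
$$(3\ell-4)s,\qquad(\ell-2)s,\qquad-6\ell(\ell-1)s$$
respectively. Let $\mathcal P$ be the class of $n$.

For large $s$ we have $0\le i<k$. By Proposition 4.3, $M_{u'}$ then occurs in $\mathcal A_{k,j}$ in degree $-i-j=2-\delta$.

Translation onto the chosen wall sends $H(\xi)$ to $\mathcal A_{k,j}$. It sends each $\nabla_y$ either to zero or to some $\nabla_{y'}$ with $y'$ in the closure of the alcove of $y$ [J, II.7.11]. So $M_{u'}$ is a summand of the translate of $\mathsf T^{2-\delta}(H(\xi))$.

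Since $z$ is within $O(1)$ of $S_{u'}$, the support of $\mathsf T^{2-\delta}(H(\xi))$ contains a point $y$ within $O(\ell)$ of $\ell z$. This point lies in $W_\ell\zeta$. By Proposition 4.5 it is within $O(1)$ of $S_n$. ∎

We return to a non-special facet $\mathbf g$ and its pseudo-distance $D$.

**Lemma 4.7.** *If $x,y\in X$ are within $O(1)$ of $S_u$, then $D(x,y)=O(1)$.*

*Proof.* We claim that $S_u$ lies within $O(1)$ of $\operatorname{supp}(a)$ for some $a\in\mathcal O^+$. If $\mathbf g$ is a wall, apply (P2) to whichever of $M_{u-1},M_u,M_{u+1}$ belongs to that wall. If $\mathbf g=\mathbf a$, write $M_u=T_{\ell b}$ and take $a$ in the alcove $A(b)$; the claim then follows from (P2) and the definition of $n(\cdot,\cdot)$.

Two points of $\operatorname{supp}(a)$ are at distance at most $2$. We conclude by (2.2), (D1) and (D3). ∎

**Proposition 4.8.** *Let $x\in X_{++}\cap\mathbb Z\mathfrak R$ and $w\in W_0$. There is a class $\mathcal P$ modulo $6\ell(\ell-1)$, consisting of even integers congruent to $\phi(wx)$ modulo $3\ell$, such that*
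$$D\big(x,\tfrac{|n|}2\varpi_2\big)\le C\qquad\text{for all sufficiently negative }n\in\mathcal P .$$

*Proof.* Write $x=\sum_{i<r}\ell^ix_i$ with $x_i\in X_1$, and put $x^{(i)}=\sum_{j\ge i}\ell^{j-i}x_j$. For $i<r$, choose $c_i\in\{0,1,2,3\}$ such that $\zeta_i=wx^{(i)}+c_i\rho$ is regular. This is possible because each positive root excludes at most one value. Note that $\phi(\zeta_0)=\phi(wx)$.

Start with $y^{(r)}=0$. After enlarging $C_1$, this point is within $C_1$ of $S_0$. Suppose that $y^{(i+1)}$ is within $C_1$ of a point $z$ of some $S_u$. Proposition 4.6, applied to $\zeta_i$ and $z$, gives a weight $y^{(i)}$ within $C_1$ of some $S_n$ and satisfying
$$y^{(i)}\in W_\ell\zeta_i,\qquad|y^{(i)}-\ell y^{(i+1)}|\le2C_1\ell .$$
The constant $C_1$ does not grow in this process. At the last stage, $n$ may be any sufficiently negative element of a class $\mathcal P$ as in the statement.

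We have $x^{(i)}=x_i+\ell x^{(i+1)}$ and $y^{(i+1)}\equiv x^{(i+1)}$ modulo $\mathbb Z\mathfrak R$. So the relation $y^{(i)}\in W_\ell\zeta_i$ can be written as
$$y^{(i)}=\sigma_ix_i+\beta_i+\ell\big(y^{(i+1)}+\beta'_i\big),$$
with $\sigma_i\in W_0$, $\beta_i\in W_0(c_i\rho)$ and $\beta_i'\in\mathbb Z\mathfrak R$. The inequality above gives $|\beta'_i|=O(1)$. Therefore
$$y^{(0)}=\sum_i\ell^i\sigma_ix_i+\sum_i\ell^i\gamma_i,\qquad\gamma_i\in\mathbb Z\mathfrak R,\quad|\gamma_i|=O(1).$$
By (D2) and Proposition 3.3, $D(x,y^{(0)})\le C$. Lemma 4.7 and (4.5) finish the proof. ∎

**Theorem 4.9.** *For $\mathrm{SL}_3$, the diameter of $\Gamma_{\mathbf g}$ is bounded by an absolute constant, for all $\ell$ and all non-special $\mathbf g$.*

*Proof.* For $\ell<\ell_0$ this follows from Theorem 1.1(1), so let $\ell\ge\ell_0$. It suffices to bound $D(x,x')$ for $x,x'\in X_{++}\cap\mathbb Z\mathfrak R$.

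Assume first that $\phi(wx)\equiv\phi(wx')\pmod\ell$ for some $w\in W_0$. On $\mathbb Z\mathfrak R$ the form $\phi$ is divisible by $3$. So the classes $\mathcal P$ and $\mathcal P'$ given by Proposition 4.8 agree modulo $6\ell$, and their difference is represented by $6\ell t$ for some $t\ge0$.

We have $6\sum_{i=1}^t\ell^i\equiv6\ell t$ modulo $6\ell(\ell-1)$. We can therefore choose arbitrarily negative $n\in\mathcal P$ and $n'\in\mathcal P'$ with $n-n'=6\sum_{i=1}^t\ell^i$. Since $3\varpi_2\in\mathbb Z\mathfrak R$, Proposition 3.3 bounds $D(\frac{|n|}2\varpi_2,\frac{|n'|}2\varpi_2)$. Hence $D(x,x')\le C$.

In general, the forms $\phi(a,b)=b-a$ and $\phi(s_{\alpha_1}(a,b))=2a+b$ are independent modulo $\ell$, and $\mathbb Z\mathfrak R$ surjects onto $X/\ell X$. So there is $x''\in X_{++}\cap\mathbb Z\mathfrak R$ with
$$\phi(x'')\equiv\phi(x),\qquad\phi(s_{\alpha_1}x'')\equiv\phi(s_{\alpha_1}x')\pmod\ell .$$
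Apply the first case to the pairs $(x,x'')$ and $(x'',x')$. ∎

## 5. Determination of the diameter

### 5.1. Levi subgroups of type $A_2$

Let $G$ be general again, and let $I=\{\alpha_1,\alpha_2\}$ be a subdiagram of type $A_2$. Let $W_I\subset W$ be its affine Weyl group. Pairing with $\alpha_1^\vee$ and $\alpha_2^\vee$ defines a $W_I$-equivariant projection $\pi$ from $E$ to the weight space of $\mathrm{SL}_3$. It is injective on each $W_I$-orbit. We write $n^I$ for the function $n$ attached to $\mathrm{SL}_3$.

**Lemma 5.1.** *Assume that $\ell$ is at least the Coxeter number. If $a,b\in\mathcal O^+$ and $b\in W_Ia$, then $n(b,a)=n^I(\pi b,\pi a)$.*

*Proof.* Write $b=wa$ with $w\in W_I$. By the assumption on $\ell$, there is $a'\in A(a)$ with $\ell a'\in X$. Put $b'=wa'$. By (P1) and (P2),
$$n(b,a)=(T_{\ell a'}:\nabla_{\ell b'}).$$
Since $\ell a'-\ell b'\in\mathbb ZI$, Donkin's truncation theorem [Do2, Proposition 1.5] says that this equals the multiplicity $(T_{\ell\pi a'}:\nabla_{\ell\pi b'})$ for $\mathrm{SL}_3$. As $\pi a'\in A(\pi a)$, (P1) and (P2) identify the latter with $n^I(\pi b,\pi a)$. ∎

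*Proof of Theorem 1.1(2).* By part (1), we may assume that $\ell$ is at least the Coxeter number.

We first find $I$ and $a_0\in\mathcal O$ such that $\pi a_0$ is not special. If there is no such $a_0$ for a given $I$, then $\mathcal O$ pairs integrally with every coroot in $W_0\alpha_1^\vee$.

* Outside type $C_n$, we can choose $I$ to consist of long roots. The coroots in $W_0\alpha_1^\vee$ then generate the coroot lattice, so $\mathbf g$ would be special.
* In type $C_n$ with $n\ge3$, these coroots are the $\pm e_i\pm e_j$. Then $\mathbf g$ would be special or equal to $\{\frac12\varpi_n\}$.

So $I$ and $a_0$ exist. We claim that
$$D(x,x+\beta)\le C\qquad\text{for all }x\in X,\ \beta\in\mathbb ZI .\tag{5.1}$$
By Proposition 3.3 we may add $2\ell^r\rho$ to $x$, and so assume that $x$ and $x+\beta$ lie in $X_{++}$. Choose $a\in a_0+\mathbb Z\mathfrak R$ such that $a-x$ is dominant and of norm $O(1)$.

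By Theorem 4.9, a path of bounded length joins $\pi a$ to $\pi(a+\beta)$ in the graph for $\mathrm{SL}_3$. For each edge of the path, choose a point common to the supports of its two ends. Lift these finitely many points, and the vertices of the path, to $W_Ia$.

Fix a dominant $\kappa\in\mathbb Z\mathfrak R$ that is orthogonal to $I$ and to no other simple root. For large $s$, translation by $\ell^s\kappa$ moves all the lifts into $\mathcal O^+$. By Lemma 5.1 and (P1), we obtain a path of bounded length from $a+\ell^s\kappa$ to $a+\beta+\ell^s\kappa$. Now (2.2), (D3) and Proposition 3.3 give (5.1).

By (D2), the bound (5.1) also holds for $\beta\in w\mathbb ZI$, for any $w\in W_0$. Choose a basis of $E$ consisting of conjugates of $\alpha_1$. Moving along one basis vector at a time, we bound $D$ on every coset of the lattice that they span. This lattice has finite index in $X$, so (D1) bounds $D$ on $X$. ∎

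### 5.2. The case of rank one

*Proof of Theorem 1.1(3).* Identify $X$ with $\mathbb Z$. By (P2), the vertices of $\Gamma_{\mathbf a}$ can be identified with the positive integers linked to $1$. If $x=\sum_{i\le r}x_i\ell^i$ in base $\ell$, with $x_r\neq0$, then [Do2, TW]
$$\operatorname{supp}T_x=\{x_r\ell^r\pm x_{r-1}\ell^{r-1}\pm\dots\pm x_0\}.$$
Each element of this set has the form $y\pm x_0$, where $y\equiv\pm(x-x_0)\pmod{2\ell^2}$ and $0<x_0<\ell$. So the function
$$f(x)=\big\lfloor\ell^{-1}\operatorname{dist}(x,2\ell^2\mathbb Z)\big\rfloor$$
takes at most two values on $\operatorname{supp}T_x$, and they are consecutive. Hence $f$ changes by at most $2$ along an edge. It takes both values $0$ and $\ell-1$ on the vertices, which gives the bound. ∎

## 6. Applications to representation theory

**Corollary 6.1.** *Let $L_x$ and $L_y$ lie in the same block of $G$. There is a chain $x=z_0,z_1,\dots,z_s=y$ in $X_{++}$ such that, for each $i$, the modules $\nabla_{z_{i-1}}$ and $\nabla_{z_i}$ both occur in a good filtration of one indecomposable tilting module. We can take $s\le C\ell$. If $\mathfrak R$ is not of type $A_1$, $B_2$ or $G_2$, we can take $s\le C$.*

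*Proof.* By Donkin's theorem [Do1], [Z, Theorem 7.1], we have $x=\ell^rx'$ and $y=\ell^ry'$ with $x'\notin\ell X$ and $y'\in W_\ell x'$. By (P2) we may assume that $r=0$.

The facet of $x/\ell$ is then non-special. In type $C_n$, it can be conjugate to $\frac12\varpi_n$ only if $\ell=2$, and in that case Theorem 1.1(1) is already a constant bound. So Theorem 1.1 gives a path $x=x_0,\dots,x_t=y$ of the required length.

For $1\le i\le t$, choose $z_i\in\operatorname{supp}T_{x_{i-1}}\cap\operatorname{supp}T_{x_i}$. Put $z_0=x$ and $z_{t+1}=y$. Then $z_i$ and $z_{i+1}$ both lie in $\operatorname{supp}T_{x_i}$ for $0\le i\le t$. ∎

## References

[AH] P. Achar and W. Hardesty, *Silting complexes of coherent sheaves and the Humphreys conjecture*, arXiv:2106.04268.

[DV] M. De Visscher, *On the blocks of semisimple algebraic groups and associated generalized Schur algebras*, J. Algebra 319 (2008), 952–965.

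[Do1] S. Donkin, *The blocks of a semisimple algebraic group*, J. Algebra 67 (1980), 36–53.

[Do2] S. Donkin, *On tilting modules for algebraic groups*, Math. Z. 212 (1993), 39–60.

[EH] B. Elias and A. Hazi, *Matrix recursion for exotic realizations*, arXiv:2612.14064.

[Gr] J. Gruber, *On minimal tilting complexes in highest weight categories*, arXiv:2207.11999.

[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.

[JMW] D. Juteau, C. Mautner and G. Williamson, *Parity sheaves*, J. Amer. Math. Soc. 27 (2014), 1169–1212.

[LW] G. Lusztig and G. Williamson, *Billiards and tilting characters for $\mathrm{SL}_3$*, SIGMA 14 (2018), 015.

[Pi] C. Pillen, *Tensor products of modules with restricted highest weight*, Comm. Algebra 21 (1993).

[RSV] T. Raedschelders, Š. Špenko and M. Van den Bergh, *The Frobenius morphism in invariant theory*, arXiv:1705.01832.

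[RW] S. Riche and G. Williamson, *Smith–Treumann theory and the linkage principle*, Publ. Math. IHÉS 136 (2022), 225–292.

[TW] D. Tubbenhauer and P. Wedrich, *Quivers for $\mathrm{SL}_2$ tilting modules*, Represent. Theory 25 (2021).

[Z] E. Zabeth, *Block decomposition via the geometric Satake equivalence*, arXiv:2207.06184.
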